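\documentclass{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbq}{\mathbb{Q}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\brac}[1]{\left( #1\right)}
\newcommand{\mmod}[1]{\ (\mathrm{mod}^{*}\,#1)}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\begin{document}
\title[Sums and products with a growing number of prime factors]{Sharp sum-product bounds for integers with a growing number of prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $N$ integers, each with at most $k\leq\frac12\log N$ distinct prime factors. We prove that, for every fixed $m\geq 2$,
\[\max(\abs{mA},\abs{A^{(m)}})\geq N^m\exp\brac{-O\brac{\sqrt{\log N}+k\log\tfrac{\log N}{k}}},\]
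and that this is best possible, up to the implied constant, throughout the range $2\leq k\leq \log N/(\log\log N)^{1+\epsilon}$. We also prove that, for bounded $k$, any power saving in $\abs{A^{(m)}}$ forces $\abs{mA}\gg N^m$, with no logarithmic loss.
\end{abstract}

\maketitle

Erd\H{o}s and Szemer\'edi \cite{ErSz83} conjectured that, for fixed $m\geq 2$, every finite $A\subset\bbz$ satisfies
\[\max(\abs{mA},\abs{A^{(m)}})\geq\abs{A}^{m-o(1)},\]
where $mA$ and $A^{(m)}$ are the $m$-fold sum set and product set. Any proof must use arithmetic, since Bloom, Sawin, Schildkraut, and Zhelezov \cite{BSSZ26} have disproved the same statement for real numbers.

We study sets in which every element has at most $k$ distinct prime factors, and ask how the smallest possible value of this maximum depends on $k$. Throughout, $N=\abs{A}$ and $L=\log N$. For $m=2$, Hanson, Rudnev, Shkredov, and Zhelezov \cite{HRSZ25} obtained the exponent $5/3$. Agrawal, Bloom, and Petridis \cite{ABP25} raised this to $12/7$, for both sums and differences, provided that $k=o(L/\log L)$, and obtained the exponent $(2m+1)/3$ for general $m$. The exponent $2$ was recently reached in the same range of $k$.

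\begin{theorem}[Zhang, Zeng, and Wang \cite{ZZW26}]\label{th-old}
If $A$ is a set of $N\geq 3$ non-zero integers and $\omega(a)\leq k$ for all $a\in A$, where $k\geq 1$, then
\[\max(\abs{A+A},\abs{AA})\geq N^2\exp\brac{-O\big(\sqrt{kL}+k\log (L+2)\big)}.\]
\end{theorem}

Their theorem holds, more generally, for mixed sum sets in a fixed number field, and they also give estimates for iterated sum sets. Our main result finds the true order of the quantity in the exponential, for every $m$.

\begin{theorem}\label{th-main}
Fix $m\geq 2$ and $\epsilon>0$. There are $C=C(m)>0$ and $c=c(m,\epsilon)>0$ such that the following hold for all large $N$.
\begin{enumerate}
\item If $1\leq k\leq L/2$, and $A$ is a set of $N$ non-zero integers with $\omega(a)\leq k$ for all $a\in A$, then
\[\max(\abs{mA},\abs{A^{(m)}})\geq N^m\exp\brac{-C\big(\sqrt L+k\log(L/k)\big)}.\]
\item If $2\leq k\leq L/(\log L)^{1+\epsilon}$ then there is such a set with
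\[\max(\abs{mA},\abs{A^{(m)}})\leq N^m\exp\brac{-c\big(\sqrt L+k\log(L/k)\big)}.\]
\end{enumerate}
\end{theorem}

For example, when $k\approx\sqrt L$ the loss $L^{3/4}$ in Theorem~\ref{th-old} becomes $L^{1/2}\log L$, which cannot be improved. When $k=\eta L$ we obtain the exponent $m-O(\eta\log(1/\eta))$. In particular, the $m$-fold conjecture holds whenever $k=o(\log N)$.

Our second result concerns sets whose product set is smaller than maximal by a power of $N$. For fixed $k$ it is shown in \cite[Corollary 1.3]{ZZW26} that $\abs{A+A}\geq N^2/L^{O(k)}$ in this situation. We remove the logarithms altogether.

\begin{theorem}\label{th-main2}
Fix $m,k\geq 2$ and $0<\delta\leq 1/3$, and let $N$ be large. If $A$ is a set of $N$ non-zero integers with $\omega(a)\leq k$ for all $a\in A$, and $\abs{A^{(m)}}\leq N^{m-\delta}$, then
\[\abs{mA}\geq (\delta/k)^{Ck}\,m^{-m(m-1)/\delta}N^m,\]
where $C$ depends only on $m$. There are such sets with $\abs{mA}\leq \delta^{-C}m^{-m(m-1)/\delta}N^m$.
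\end{theorem}

Thus, for fixed $k$, the hypothesis $\abs{AA}\leq N^{2-\delta}$ forces a positive proportion of all sums to be distinct, and the least possible proportion is $4^{-1/\delta}$ up to a power of $\delta$. The same argument identifies the constant in front of $\sqrt L$ in Theorem~\ref{th-main}.

\begin{theorem}\label{th-main3}
Fix $m\geq 2$ and let $c_m=\sqrt{m(m-1)\log m}$. For large $N$ and $2\leq k\leq L$, the minimum of $\max(\abs{mA},\abs{A^{(m)}})$ over sets of $N$ non-zero integers with at most $k$ prime factors each is
\[N^m\exp\brac{-c_m\sqrt L+O(k\log L)}.\]
\end{theorem}

The main term dominates when $k=o(\sqrt L/\log L)$. By Theorem~\ref{th-main} it ceases to give the right asymptotic once $k$ is a large multiple of $\sqrt L/\log L$.

The lower bounds are proved for sets of rationals, and with $mA$ replaced by the image of any linear form with $m$ non-zero rational coefficients; see Theorems~\ref{th-many} and~\ref{th-one}. The examples work for all coefficients $\pm1$. All three theorems therefore also hold with $A-A$ in place of $A+A$. We do not determine the order of the loss for $k$ beyond the range of Theorem~\ref{th-main}(2), nor the best constant in front of $k\log(L/k)$, and we make no claim about unrestricted sets of integers.

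Section~\ref{sec-sketch} outlines the arguments and their relation to earlier work. Section~\ref{sec-fibres} deals with the product set, and Section~\ref{sec-pack} contains the arithmetic input. The sum set is bounded in Section~\ref{sec-many} for large $k$ and in Section~\ref{sec-one} for small $k$. The examples are in Section~\ref{sec-ex}.

\section{Definitions}\label{sec-defs}

We fix $m\geq 2$ and assume that $N$ is large in terms of $m$. Implied constants depend only on $m$ unless stated otherwise. Given non-zero rationals $\xi_1,\ldots,\xi_m$, on which no constant will depend, we write
\[\Sigma(A)=\{\xi_1a_1+\cdots+\xi_ma_m : a_1,\ldots,a_m\in A\}.\]
Logarithms are natural, and $H$ denotes Shannon entropy.

The $p$-adic valuation is $\nu_p$, with $\nu_p(0)=\infty$. A prime $p$ \emph{divides} a non-zero rational $x$ if $\nu_p(x)\neq0$, and $\omega(x)$ is the number of such primes. For non-zero rationals $x,y$ and an integer $W\geq1$ we write
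\[x\equiv y\mmod{p^W}\quad\textrm{if}\quad\nu_p(x/y-1)\geq W.\]
This is an equivalence relation, and it implies $\nu_p(x)=\nu_p(y)$.

For a finite set $S$ of primes, $\Gamma_S$ is the group of positive rationals generated by $S$. Each positive rational factors uniquely as $a=\lambda(a)b(a)$, where $\lambda(a)\in\Gamma_S$ and no prime of $S$ divides $b(a)$. The \emph{$S$-fibres} of a set are its non-empty intersections with the cosets of $\Gamma_S$.

Let $p$ be a prime and let $B\subset\bbq$ be finite. The \emph{cells} of $B$ are the sets
\[B(x,t)=\{y\in B:\nu_p(y-x)\geq t\}\qquad(x\in B,\ t\in\bbz).\]
Any two are nested or disjoint. In every cell which is not a singleton we mark, once and for all, a largest proper subcell. Following the marks from a cell $\mathcal C$ leads to a single point, its \emph{centre} $c(\mathcal C)$. A subcell of $\mathcal C$ containing $c(\mathcal C)$ has the same centre. This is the heavy path decomposition of Sleator and Tarjan \cite{SlTa83}.

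Write $c_t(x)$ for the centre of $B(x,t)$, and put
\[B^\sharp(x,t)=B(x,t)\setminus B(c_t(x),t+1),\qquad h_t(x)=\frac{\abs{B^\sharp(x,t)}}{\abs{B(x,t)}}.\]
We call $t$ a \emph{turn} of $x$ if $x\in B^\sharp(x,t)$, that is, if $\nu_p(x-c_t(x))=t$.

\begin{lemma}\label{lem-tree}
Let $x,y\in B$ and $t\in\bbz$.
\begin{enumerate}
\item If $x$ has $j$ turns less than $t$ then $\abs{B(x,t)}\leq2^{-j}\abs B$.
\item If $\nu_p(x-y)=t$ then $x$ and $y$ have the same turns less than $t$, and $t$ is a turn of at least one of them.
\item $\sum_{t}h_t(x)\leq\log\abs B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sets $B(z,t+1)$ with $z\in B(x,t)$ partition $B(x,t)$. The part containing $c_t(x)$ is a largest one, and $t$ is a turn of $x$ exactly when $x$ lies in another part. This gives (1) and (2). It also gives $\abs{B(x,t+1)}\leq(1-h_t(x))\abs{B(x,t)}$, which implies (3).
\end{proof}

\section{Sketch of the proofs}\label{sec-sketch}

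It helps to begin with the example behind the term $\sqrt L$. Take numbers which are sums of $s$ signed powers of $3$, with exponents in an interval of length $sK$, and multiply them by $1,3,\ldots,3^{K-1}$. The product set saves a factor of about $K$. A sum of two elements consists of $2s$ powers, which can be shared between the summands in about $4^s$ ways. Since $L\approx s\log K$, both savings can be made as large as $\exp(\sqrt{L\log4})$, up to a power of $L$. The Green--Tao theorem lets us do this with two prime factors per element.

For the lower bounds we first show, following \cite{HRSZ25,ABP25}, that if the product set is small then much of $A$ lies in large $S$-fibres, where $\abs S\leq k$. We then try to reconstruct the summands from their sum. Here we adopt the framework of Zhang, Zeng, and Wang \cite{ZZW26}: one predicts $p$-adic digits along a tree, recovers the valuations of the summands from the few failed predictions, and uses the freedom to move within a fibre to keep the branchings of different summands apart. The use of valuations to control sums goes back to Chang \cite{Ch03}.

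In a fibre of size $K$ each valuation may take only $K^{1/k}$ values, which accounts for the term $\sqrt{kL}$ in Theorem~\ref{th-old}. Our first new ingredient is that two summands can only be confused if they imitate each other for a whole run of digits. This imposes a congruence on $\lambda(a)$, and few elements of $\Gamma_S$ can satisfy such a congruence at every prime of $S$ (Lemma~\ref{lem-pack}). Each real ambiguity therefore uses up almost $\log K$ of the entropy of a summand, just as in the example.

Working at one prime costs a factor $L^{O(k)}$, because an element may have about $L$ turns. Our second ingredient, for large $k$, is to reconstruct only about $L/k$ bits at a time, changing prime whenever a congruence obstructs us. Only $O(L/k)$ turns matter at each step, and the cost falls to $(L/k)^{O(k)}$. No form of the Subspace Theorem is needed.

\section{Finding a subset with large fibres}\label{sec-fibres}

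The next lemma uses the greedy choice of primes from \cite{HRSZ25,ABP25}. Those papers continue until typical elements are coprime outside $S$, at a cost of $k^{O(k)}$. We stop earlier, and handle the remaining common factors by the argument behind Shearer's inequality \cite{CGFS86}.

\begin{lemma}\label{lem-fibres}
Let $A$ be a set of $N$ non-zero rationals with $\omega(a)\leq k$ for all $a\in A$, where $k\geq1$. For any $T\geq2$ and $K\geq1$, either
\[\abs{A^{(m)}}\geq N^{m-O(1/T)}T^{-O(k)}K^{-(m-1)},\]
or there are a set $S$ of at most $k$ primes and a set $A'$ of positive rationals, contained in $A$ or in $-A$, such that $\abs{A'}\geq N/(4T^k)$ and every $S$-fibre of $A'$ has at least $K$ elements.
\end{lemma}
\begin{proof}
Changing sign if necessary, suppose that the set $A_+$ of positive elements has size at least $N/2$. Let $S$ be maximal such that the set $A_0$ of elements of $A_+$ divisible by every prime of $S$ has size at least $T^{-\abs S}\abs{A_+}$. Then $\abs S\leq k$, and each prime outside $S$ divides fewer than $\abs{A_0}/T$ elements of $A_0$. We are done if half of $A_0$ lies in fibres of size at least $K$. Otherwise let $A_1$ be the union of the other fibres, so that $\abs{A_1}\geq\abs{A_0}/2$.

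Let $X_1,\ldots,X_m$ be independent and uniform on $A_1$, with product $\Pi$. For the rest of the proof we consider only primes outside $S$. If $\pi_p$ is the probability that $p$ divides $X_1$ then $\pi_p\leq2/T$ and $\sum_p\pi_p\leq k$. Let $P_i$ be the set of primes dividing $X_i$.

An event of probability $x$ has entropy at most $2\sqrt x$, so the set of primes lying in two or more of the $P_i$ has entropy at most $\sum_p2m\pi_p\leq2mk$. This set and $\Pi$ determine $\bigcup_i P_i$, which has at most $mk$ elements. Hence $H(P_1,\ldots,P_m\mid\Pi)\ll k$.

The set $I=\bigcup_{j\neq i}P_j$ is independent of $X_i$, and $\nu_p(X_i)=\nu_p(\Pi)$ for $p\notin I$. By the chain rule,
\[H(b(X_i)\mid\Pi,P_1,\ldots,P_m)\leq\sum_p\mathbb P(p\in I)\,H\big(\nu_p(X_i)\mid(\nu_q(X_i))_{q<p}\big)\leq\frac{2mL}{T}.\]
Finally, $\Pi$ and the $b(X_i)$ leave at most $K^{m-1}$ possibilities for the tuple. Therefore
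\[\log\abs{A^{(m)}}\geq H(\Pi)\geq m\log\abs{A_1}-(m-1)\log K-O(k+L/T).\qedhere\]
\end{proof}

\section{Congruences in multiplicative groups}\label{sec-pack}

Call a function $W$ from a subset of $\bbz$ to $\bbz_{\geq0}$ a \emph{$Q$-window} if, for every real $w\geq0$, the set $\{v:W(v)\leq w\}$ can be covered by at most $Q$ closed intervals of length $w$. For example, if $Z\subset\bbz$ is finite and non-empty then $\dist(\cdot,Z)$ is a $2\abs Z$-window.

The following lemma combines a gap principle with a packing argument, a pattern familiar from work on unit equations such as \cite{BeSc96}. The bound does not depend on the sizes of the primes.

\begin{lemma}\label{lem-pack}
Let $S$ be a set of $r\geq1$ primes, let $Q,J\geq1$, and let $F\subseteq\Gamma_S$. For each $p\in S$ let $W_p$ be a $Q$-window defined on $\nu_p(F)$, and let $\Lambda_p$ be a set of at most $J$ non-zero rationals. Suppose that for every $\lambda\in F$ and $p\in S$, writing $W=W_p(\nu_p(\lambda))$,
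\begin{equation}\label{eq-obstruct}
W=0\quad\textrm{or}\quad\lambda\equiv z\mmod{p^W}\textrm{ for some }z\in\Lambda_p.
\end{equation}
Then $\abs F\leq J^t(8Qr/t)^r$ for every integer $1\leq t\leq r$.
\end{lemma}
\begin{proof}
Given $\lambda\in F$, put $w_p=W_p(\nu_p(\lambda))\log p$. Choose a set $I$ of $t$ primes for which $w_p$ is largest, and let $w=\min_{p\in I}w_p$. Record $I$ and, for each $p\in I$, either the fact that $w_p=0$ or an element $z_p$ as in \eqref{eq-obstruct}. Since $z_p$ determines $\nu_p(\lambda)$, this record determines $w_p$ for $p\in I$, and hence $w$. Each prime $p\in S$ without a recorded $z_p$ has $w_p\leq w$. For these primes, record which of the at most $Q$ intervals of length $w/\log p$ in a fixed covering contains $\nu_p(\lambda)$. There are at most $2^r(2J)^tQ^r$ records.

For a fixed record the vectors $x(\lambda)=(\nu_p(\lambda)\log p)_{p\in S}$ lie in a cube of side $w$. If $w=0$ there is only one. Otherwise, let $\lambda\neq\lambda'$ share the record, and write $\lambda/\lambda'=u/v$ with $u,v$ coprime positive integers. The integer $\prod_{p\in I}e^{w_p}$ divides $u-v$, and so
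\[tw\leq\log\abs{u-v}<\log\max(u,v)\leq r\lVert x(\lambda)-x(\lambda')\rVert_\infty.\]
Cutting the cube into $\lceil r/t\rceil^r\leq(2r/t)^r$ equal cubes leaves at most one vector in each, and the bound follows.
\end{proof}

\section{Lower bounds on the sum set from many primes}\label{sec-many}

We first treat two summands, assuming that the factor from $\Gamma_S$ is known.

\begin{proposition}\label{prop-many}
Let $S$ be a set of $k$ primes and let $2\leq\theta\leq k$. Let $Y,B\subset\bbq$ be finite sets with $\abs Y\abs B\leq e^{k\theta}$. The triples in $Y\times B\times\Gamma_S$ can be divided into regular and irregular ones so that
\begin{enumerate}
\item each pair $(y,b)$ belongs to at most $\theta^{O(k)}$ irregular triples, and
\item for each $\lambda\in\Gamma_S$ and $s\in\bbq$, at most $\theta^{O(k)}$ regular triples $(y,b,\lambda)$ satisfy $y+\lambda b=s$.
\end{enumerate}
\end{proposition}
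\begin{proof}
Given $(y,b,\lambda)$ we run a process which writes a word. Its state consists of sets $Y'\ni y$ and $B'\ni b$ and a prime $p\in S$. Initially these are $Y$, $B$, and the smallest prime of $S$. As soon as $\min(\abs{Y'},\abs{B'})\leq e^\theta$ we stop and declare the triple regular. Until then we repeat the following step, in which cells and turns are those of $Y'$ and $B'$ at the prime $p$.

Call a cell of $Y'$ \emph{large} if it has more than $e^{-\theta}\abs{Y'}$ elements. Singletons are not large, so there is a greatest integer $\tau(y)$ for which $Y'(y,\tau(y))$ is large. Let $E(y)$ consist of $\tau(y)$ and the turns of $y$ less than it. By Lemma~\ref{lem-tree}, $\abs{E(y)}\ll\theta$. Fix a set $Y^*$, depending only on $Y'$ and $p$, with one point in each minimal large cell. It has at most $e^\theta$ elements and meets every large cell. Define $\tau(b)$, $E(b)$, and $B^*$ in the same way, and put
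\[v=\nu_p(\lambda),\qquad W=\dist(v,E(y)-E(b)),\]
\[\Lambda=\left\{\frac{y_1-y_2}{b_2-b_1}:y_1\neq y_2\in Y^*,\ b_1\neq b_2\in B^*\right\}.\]
If $W=0$, or $\lambda\equiv z\mmod{p^W}$ for some $z\in\Lambda$, we write the letter `skip' and move to the next prime. If there is no next prime we stop and declare the triple irregular. If we do not skip then $\tau(y)\neq v+\tau(b)$. Let $n$ be the smaller of these two numbers.
\begin{itemize}
\item If $n=v+\tau(b)$, write $(\mathrm B,j)$, where $j$ counts the turns of $y$ which are at most $n$. Then replace $B'$ by $B'(b,\tau(b)+1)$.
\item If $n=\tau(y)$, write $(\mathrm Y,j)$, where $j$ counts the turns of $b$ which are at most $n-v$. Then replace $Y'$ by $Y'(y,\tau(y)+1)$.
\end{itemize}
In both cases $j\ll\theta$, and $\abs{Y'}\abs{B'}$ is divided by at least $e^\theta$. A word therefore has at most $2k$ letters, from an alphabet of size $O(\theta)$, and there are $\theta^{O(k)}$ words.

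To prove (1), fix $y$, $b$, and the word. These determine every state of the process. An irregular triple skips every prime, so the corresponding $\lambda$ satisfy the hypotheses of Lemma~\ref{lem-pack} with $Q\ll\theta^2$ and $J=e^{4\theta}$. Taking $t=\lceil k/\theta\rceil\leq 2k/\theta$ bounds their number by $e^{8k}(8Q\theta)^k=\theta^{O(k)}$.

For (2), we claim that two triples $(y,b,\lambda)$ and $(\tilde y,\tilde b,\lambda)$ with the same word and with $y+\lambda b=\tilde y+\lambda\tilde b$ pass through the same states. This suffices: in the final state of a regular triple one of the sets has at most $e^\theta\leq e^k$ elements, and, given $\lambda$ and $s$, each of $y$ and $b$ determines the other.

Suppose that the two triples share a state. A skip clearly preserves this. The letters $(\mathrm B,j)$ and $(\mathrm Y,j)$ are symmetric, on exchanging the roles of $y$ and $\lambda b$, so suppose that the next letter is $(\mathrm B,j)$. Label the triples so that $n=v+\tau(b)\leq\tilde n=v+\tau(\tilde b)$, let $W\geq 1$ be as above for the first triple, and put
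\[d=\nu_p(y-\tilde y)=v+\nu_p(b-\tilde b).\]
If $d>n$ then $\tilde b\in B'(b,\tau(b)+1)$. In that case $\tau(\tilde b)=\tau(b)$, and the next states agree.

Suppose instead that $d\leq n$. We first show that $n-d<W$, which is clear if $d=n$. If $d<n$, choose $y_1\in Y^*\cap Y'(y,\tau(y))$ and $y_2\in Y^*\cap Y'(\tilde y,\tau(\tilde y))$, and choose $b_1,b_2\in B^*$ similarly. Each of $y-y_1$, $\tilde y-y_2$, $\lambda(b-b_1)$, and $\lambda(\tilde b-b_2)$ has valuation at least $n$. Hence $y_1\neq y_2$, $b_1\neq b_2$, and
\[y_1-y_2\equiv y-\tilde y=\lambda(\tilde b-b)\equiv\lambda(b_2-b_1)\mmod{p^{n-d}}.\]
The first triple did not skip, so $n-d<W$.

A turn $d'\in[d,n]$ of $y$ would belong to $E(y)$, giving $W\leq\abs{v-(d'-\tau(b))}\leq n-d$. So there is no such turn. By Lemma~\ref{lem-tree}, $d$ is a turn of $\tilde y$, and $y$ and $\tilde y$ have the same turns less than $d$. Thus $\tilde y$ has more turns up to $\tilde n$ than $y$ has up to $n$. This is impossible, since both counts equal $j$.
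\end{proof}

Next we recover $\lambda$ from the sum. A one-prime statement of this kind is \cite[Lemma 4.1]{ZZW26}. It is important for us that the primes share the available turns between them.

\begin{lemma}\label{lem-visible}
Let $S$ be a set of $k\geq1$ primes. Let $X>0$ and $X'$ be independent rational random variables such that $X'$ and $X+X'$ take values in a finite set $U$. Then
\[H(\lambda(X)\mid X+X')\leq2k\log\brac{2e\brac{1+k^{-1}\log_2\abs U}}.\]
\end{lemma}
\begin{proof}
Let $S=\{p_1,\ldots,p_k\}$ and $v_i=\nu_{p_i}(X)$. Put $U_1=U$, and let $U_{i+1}$ be the $p_i$-adic cell $U_i(X',v_i)=U_i(X+X',v_i)$. Then $U_i$ is determined by $v_{<i}=(v_1,\ldots,v_{i-1})$ together with either of $X'$ and $X+X'$. By Lemma~\ref{lem-tree}, $v_i$ is a turn in $U_i$ of one of these two points. Let $\kappa_i$ record which one (taking $X'$ if there is a choice), and the number $j_i$ of its earlier turns.

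Conditionally on any value of $(\kappa_i,v_{<i})$, the variable $v_i$ is a function of $X'$ or a function of $X+X'$. Therefore
\[H(v_i\mid X',\kappa_i,v_{<i})+H(v_i\mid X+X',\kappa_i,v_{<i})\leq H(v_i\mid v_{<i}).\]
By independence the first term is at least $H(v_i\mid v_{<i})-H(\kappa_i)$. It follows that $H(v_i\mid X+X',v_{<i})\leq2H(\kappa_i)$. Comparison with the geometric distribution gives $H(\kappa_i)\leq\log(2e(1+\mathbb Ej_i))$, while $\sum_ij_i\leq\log_2\abs U$ by Lemma~\ref{lem-tree}. Now sum over $i$ and use concavity.
\end{proof}

\begin{corollary}\label{cor-many}
There is an absolute constant $C_0$ with the following property. Let $S$ be a set of $k$ primes and let $2\leq\theta\leq k$. If $A$ is a finite set of positive rationals whose $S$-fibres all have size at least $\theta^{C_0k}$, and $Y\subset\bbq$ satisfies $\abs Y\abs A\leq e^{k\theta}$, then $\abs{Y+A}\geq\theta^{-O(k)}\abs Y\abs A$.
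\end{corollary}
\begin{proof}
Choose $(y,a)\in Y\times A$ uniformly, and apply Proposition~\ref{prop-many} with $B=b(A)$. If $C_0$ is large then $(y,b(a),\lambda(a))$ is regular with probability at least $3/4$. By Lemma~\ref{lem-visible}, $H(\lambda(a)\mid y+a)\leq h$ for some $0<h\ll k\log\theta$. By Markov's inequality, with probability at least $3/4$ the value taken by $\lambda(a)$ has conditional probability at least $e^{-4h}$ given $y+a$. Each sum admits at most $e^{4h}$ such values. So half of all pairs have both properties, and each sum arises from at most $\theta^{O(k)}$ of these pairs.
\end{proof}

This gives Theorem~\ref{th-main}(1) for large $k$.

\begin{theorem}\label{th-many}
Let $A$ be a set of $N$ non-zero rationals with $\omega(a)\leq k$ for all $a\in A$. If $\sqrt{mL}\leq k\leq L/2$ then
\[\max(\abs{\Sigma(A)},\abs{A^{(m)}})\geq(L/k)^{-O(k)}N^m.\]
\end{theorem}
\begin{proof}
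Let $\theta=mL/k$, so that $2\leq\theta\leq k$ and $e^{k\theta}=N^m$. Apply Lemma~\ref{lem-fibres} with $T=\theta$ and $K=\theta^{C_0k}$. Its first alternative gives the result. In the second, enlarge $S$ to exactly $k$ primes, which can only merge fibres. Apply Corollary~\ref{cor-many} to $A'$ and $Y=\xi_i^{-1}(\xi_1A'+\cdots+\xi_{i-1}A')$ for $i=2,\ldots,m$, where $\xi A'$ denotes a dilate. This yields $\abs{\Sigma(A)}\geq\theta^{-O(k)}\abs{A'}^m\geq\theta^{-O(k)}N^m$.
\end{proof}

\section{Lower bounds on the sum set from one prime}\label{sec-one}

For small $k$ we cannot afford to count turns at each step. Instead we reconstruct all $m$ summands together, paying only a factor $m$ for each real ambiguity.

\subsection{Reconstructing the summands}
Fix a prime $p$, a finite set $B\subset\bbq$, and $J>1$. For $x\in B$ define
\begin{align*}
G(x)&=\{x-c_t(x):t\textrm{ is a turn of }x\},\\
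D(x)&=\{c(\mathcal C)-c_t(x):t\in\bbz,\ \mathcal C\subseteq B^\sharp(x,t)\textrm{ is a cell, }\abs{\mathcal C}\geq\abs{B(x,t)}/J\}.
\end{align*}
Neither set contains $0$. For every $t$, the difference $x-c_t(x)$ is either zero or in $G(x)$: if its valuation is $t'<\infty$ then $c_{t'}(x)=c_t(x)$ and $t'$ is a turn. Moreover,
\begin{equation}\label{eq-GD}
\abs{G(x)}\leq\log_2\abs B\quad\textrm{and}\quad\abs{D(x)}\leq J\log\abs B.
\end{equation}
The first bound is Lemma~\ref{lem-tree}(1). For the second, fix $t$. By following the marks we may replace a cell $\mathcal C$ in the definition by a minimal such cell with the same centre. The minimal cells are disjoint, so there are at most $Jh_t(x)$ of them. Now use Lemma~\ref{lem-tree}(3).

Given non-zero rationals $\mu_1,\ldots,\mu_m$ and integers $W_1,\ldots,W_m\geq1$, call a tuple $(b_1,\ldots,b_m)\in B^m$ \emph{separated} if, for all $i\neq j$,
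\begin{align}
\abs{\nu_p(\mu_ig)-\nu_p(\mu_jg')}\geq W_i&\quad\textrm{for }(g,g')\in G(b_i)\times G(b_j),\label{eq-sep1}\\
\mu_ig\not\equiv\mu_jg'\mmod{p^{W_i}}&\quad\textrm{for }(g,g')\in(G(b_i)\times D(b_j))\cup(D(b_i)\times G(b_j)).\label{eq-sep2}
\end{align}

\begin{lemma}\label{lem-decode}
For each $s\in\bbq$, at most $m^{m\log\abs B/\log J}$ separated tuples satisfy $\mu_1b_1+\cdots+\mu_mb_m=s$.
\end{lemma}
\begin{proof}
We recover the tuple from $s$ by asking at most $m\log\abs B/\log J$ questions, each with $m$ possible answers. Let $v_j=\nu_p(\mu_j)$. At each stage we know an integer $n$ and the cells $\mathcal C_j=B(b_j,n-v_j)$, with centres $c_j$. We begin with $n$ so negative that all these cells equal $B$. Compute
\[\rho=s-\sum_j\mu_jc_j=\sum_j\mu_j(b_j-c_j).\]
By \eqref{eq-sep1} the non-zero terms of the last sum have distinct valuations. If $\rho=0$ then $b_j=c_j$ for all $j$, and we stop. Otherwise every term has valuation at least $\nu_p(\rho)\geq n$. We may therefore raise $n$ to $\nu_p(\rho)$: the new cells are $B(c_j,n-v_j)$, and their centres are unchanged. Exactly one term, say the $i$th, has valuation $n$, and the others have valuation at least $n+W_i$.

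For each $j$ we can compute
\[\mathcal C_j^*=\{x\in B:\nu_p(\mu_j(x-c_j)-\rho)\geq n+W_j\},\]
which is either empty or a cell inside $B^\sharp(b_j,n-v_j)$. Suppose that $\abs{\mathcal C_j^*}\geq\abs{\mathcal C_j}/J$. Then $g'=c(\mathcal C_j^*)-c_j$ lies in $D(b_j)$, and
\[\mu_jg'\equiv\rho\equiv\mu_i(b_i-c_i)\mmod{p^{\min(W_i,W_j)}}.\]
By \eqref{eq-sep2} this forces $j=i$, and we have found $i$. If there is no such $j$, we ask for $i$.

We can now replace $n$ by $n+W_i$. The new cell of $b_i$ is $\mathcal C_i^*$, and for $j\neq i$ the new cell of $b_j$ is the one containing $c_j$. Each stage passes a turn, so the procedure ends. Whenever we ask and receive the answer $i$, the size of $\mathcal C_i$ is divided by more than $J$. This happens at most $\log\abs B/\log J$ times for each $i$.
\end{proof}

\subsection{Choosing the windows}
Lemma~\ref{lem-decode} requires the $W_i$ to be known. We therefore round each of them to a short list depending only on a valuation.

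\begin{lemma}\label{lem-window}
Let $V\subset\bbz$ be finite and non-empty, and let $R\geq2$. There are sets $\mathcal W(v)\subset\bbz_{\geq0}$ for $v\in V$, each containing $0$ and of size at most $1+\log_R\abs V$, with the following property. For every finite non-empty $Z\subset\bbz$, the function
\[W_Z(v)=\max\{W\in\mathcal W(v):W\leq\dist(v,Z)\}\]
is a $Q$-window on $V$, where $Q=12\abs Z(1+R\log\abs V)$.
\end{lemma}
\begin{proof}
Write $f(v,w)=\abs{V\cap[v-3w,v+3w]}$. Let $\mathcal W(v)$ consist of $0$ and the integers $W\geq1$ with $\lfloor\log_Rf(v,W)\rfloor>\lfloor\log_Rf(v,W-1)\rfloor$. This has the stated size, and
\[f(v,\dist(v,Z))<Rf(v,W_Z(v)).\]
Fix $w\geq0$ and $z\in Z$. Among those $v$ with $W_Z(v)\leq w$ and $\dist(v,Z)=\abs{v-z}$, choose a maximal family $v_1,\ldots,v_t$ with mutual distances greater than $6w$. Order it so that $d_i=\abs{v_i-z}$ is non-decreasing. If $j<i$ then $6w<\abs{v_i-v_j}\leq2d_i$. So for $i\geq2$ the intervals $[v_j-3w,v_j+3w]$ with $j\leq i$ are disjoint and lie in $[v_i-3d_i,v_i+3d_i]$, whence
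\[\sigma_i:=\sum_{j\leq i}f(v_j,w)\leq f(v_i,d_i)<Rf(v_i,w).\]
Thus $\sigma_{i-1}<(1-1/R)\sigma_i$. Since $1\leq\sigma_i\leq\abs V$, we get $t\leq1+R\log\abs V$. By maximality, $12t$ intervals of length $w$ cover all the $v$ under consideration.
\end{proof}

\subsection{A trade-off between sums and products}

\begin{theorem}\label{th-one}
There is $C=C(m)\geq1$ such that the following holds. Let $A$ be a set of $N$ non-zero rationals with $\omega(a)\leq k$ for all $a\in A$, where $1\leq k\leq L$. For any $2\leq T\leq L/\log L$ and $J>1$, either
\[\abs{A^{(m)}}\geq N^{m-Ck/T}J^{-(m-1)}\quad\textrm{or}\quad\abs{\Sigma(A)}\geq(kT)^{-Ck}m^{-mL/\log J}N^m.\]
\end{theorem}
\begin{proof}
Put $R=N^{1/T}$, so that $R\geq L\geq\max(k,T)$, and put $\eta=(2k)^{-m}/(10m)$. Apply Lemma~\ref{lem-fibres} with $K=JR^{C_1k}$, where $C_1=C_1(m)$ will be chosen below. Its first alternative gives the bound on $\abs{A^{(m)}}$. We may therefore suppose that we have $S$ and $A'$ as in the second.

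\emph{Step 1: removing popular valuations.} Call a value of $\nu_q$ \emph{popular} if it is taken by a proportion greater than $R^{-5}$ of the current set, which is initially $A'$. If for some $q\in S$ a proportion at least $\eta$ of the elements have popular $\nu_q$, pass to those elements and delete $q$ from $S$. This multiplies the number of $S$-fibres by at most $R^5$. After at most $k$ repetitions we reach a set $A_1$ for which there is no such $q$. It satisfies $\abs{A_1}\geq\eta^k\abs{A'}$, and its number of $S$-fibres is at most
\begin{equation}\label{eq-numfibres}
R^{5k}\abs{A'}/K\leq R^{O(k)}\abs{A_1}/K.
\end{equation}
From now on $\lambda(a)$ and $b(a)$ refer to the final $S$, popularity refers to $A_1$, and $B=b(A_1)$.

\emph{Step 2: choosing a prime.} For each $p\in S$ apply Lemma~\ref{lem-window} to $V=\nu_p(A_1)$. Given $p\in S$, a tuple $(a_1,\ldots,a_m)\in A_1^m$, and a position $i$, put $\mu_j=\xi_j\lambda(a_j)$ and $b_j=b(a_j)$, and define
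\begin{align*}
Z&=\{0\}\cup\{\nu_p(\mu_jg')-\nu_p(\xi_ig):j\neq i\textrm{ and }(g,g')\textrm{ as in \eqref{eq-sep1}}\},\\
\Lambda&=\{\mu_jg'/(\xi_ig):j\neq i\textrm{ and }(g,g')\textrm{ as in \eqref{eq-sep2}}\}.
\end{align*}
These sets do not depend on $\lambda(a_i)$. By \eqref{eq-GD}, $\abs Z\ll L^2$ and $\abs\Lambda\ll JL^2$. Put $W_i=W_Z(\nu_p(a_i))$. Say that position $i$ is \emph{bad at $p$} if $W_i=0$, or if $\lambda(a_i)\equiv z\mmod{p^{W_i}}$ for some $z\in\Lambda$. If no position is bad at $p$ then $(b_1,\ldots,b_m)$ is separated.

For a uniformly random tuple in $A_1^m$, let
\[\beta_p(a)=\sum_{i=1}^m\mathbb P(\textrm{position $i$ is bad at $p$}\mid a_i=a).\]
We claim that every $S$-fibre $F$ of $A_1$ satisfies
\begin{equation}\label{eq-beta}
\sum_{a\in F}\prod_{p\in S}\beta_p(a)\leq JR^{O(k)}.
\end{equation}
This is trivial if $S$ is empty. Otherwise choose, independently for each $p\in S$, a uniform position and uniform elements of $A_1$ for the other positions. The left-hand side is $m^{\abs S}$ times the expected number of $a\in F$ which, for every $p$, make the position chosen for $p$ bad at $p$. For any outcome of these choices Lemma~\ref{lem-pack} applies, with $t=1$, $Q\ll RL^3$, and lists of size $O(JL^2)$. This proves \eqref{eq-beta}.

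The implied constants in \eqref{eq-numfibres} and \eqref{eq-beta} do not depend on $C_1$. If $C_1$ is large, the mean of $\prod_p\beta_p(a)$ over $A_1$ is therefore at most $\eta^k/2$. In particular $S$ is non-empty, and at least half of the $a\in A_1$ have $\beta_p(a)\leq\eta$ for some $p$. Fix $p$ and $A_2\subseteq A_1$ such that $\abs{A_2}\geq\abs{A_1}/(2k)$ and $\beta_p\leq\eta$ on $A_2$.

Now let $(a_1,\ldots,a_m)$ be uniform in $A_2^m$. The probability that some position is bad at $p$ is at most $(2k)^{m-1}\eta\leq1/10$.

\emph{Step 3: recovering the valuations.} Let $s=\sum_j\xi_ja_j$. Fix $i$ and $q\in S$, and let $y=s-\xi_ia_i$. Let $U$ be the set of all possible values of $s$ and of $y$, so that $\abs U\leq2N^m$, and consider its $q$-adic cells. Call $t$ \emph{exposed} if it is a turn of $y$ or if $h_t(y)\geq1/R$. By Lemma~\ref{lem-tree} there are $O(RL)$ exposed integers.

The integer $n=\nu_q(s-y)=\nu_q(\xi_i)+\nu_q(a_i)$ is independent of $y$. Separating popular and unpopular values of $\nu_q(a_i)$, we see that $n$ is exposed with probability at most $2k(\eta+O(LR^{-4}))$. The sum of these probabilities over all $i$ and $q$ is at most $1/10+O(1/R)$.

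If $n$ is not exposed then $U(s,n+1)\subseteq U^\sharp(y,n)$, and so $\abs{U(s,n+1)}<\abs{U(s,n)}/R$. For a given $s$ this holds for at most $\log_R\abs U\ll T$ integers $n$.

At least half of the tuples in $A_2^m$ thus have no position bad at $p$ and no exposed valuation. For such a tuple, $s$ leaves $O(T)^{mk}$ possibilities for the $\lambda(a_i)$. These in turn leave at most $(1+T)^m$ possibilities for the $W_i$, and then Lemma~\ref{lem-decode} leaves at most $m^{mL/\log J}$ for the $b_i$. Since $\abs{A_2}\geq(kT)^{-O(k)}N$, the bound on $\abs{\Sigma(A)}$ follows.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{th-main}, \ref{th-main2}, and \ref{th-main3}]
In Theorem~\ref{th-one} take $T=L/\log L$ and $(m-1)\log J=c_m\sqrt L$. Then $mL\log m/\log J=c_m\sqrt L$ as well, so
\[\max(\abs{\Sigma(A)},\abs{A^{(m)}})\geq N^m\exp\brac{-c_m\sqrt L-O(k\log L)}.\]
This is the lower bound in Theorem~\ref{th-main3}. It also proves Theorem~\ref{th-main}(1) for $k<\sqrt{mL}$, where $\log L\ll\log(L/k)$. Theorem~\ref{th-many} covers the remaining $k$.

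For Theorem~\ref{th-main2} take $T=2Ck/\delta^2$ and $J^{m-1}=N^{\delta-\delta^2}$. The first alternative of Theorem~\ref{th-one} contradicts $\abs{A^{(m)}}\leq N^{m-\delta}$. The second gives the result, because $L/\log J\leq(m-1)(1/\delta+2)$.
\end{proof}

\section{Sets with few sums and few products}\label{sec-ex}

In this section every $\xi_i$ is $\pm1$. Both constructions multiply a set of primes by a geometric progression, possibly of higher rank. This is the shape of the example of Balog and Wooley \cite{BaWo17}, as adapted to few prime factors in \cite{HRSZ25}. The first construction realises inside the integers the loss for sums of rare Bernoulli variables noted in \cite[Remark 2.2]{ZZW26}.

\begin{proposition}\label{prop-sparse}
For every integer $1\leq s\leq\sqrt L$ there is a set $A$ of $N$ positive integers, each with at most two prime factors, such that
\[\abs{A^{(m)}}\ll N^{m-\frac{m-1}{s+1}}\quad\textrm{and}\quad\abs{\Sigma(A)}\ll s^{m/2}m^{-ms}N^m.\]
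\end{proposition}
\begin{proof}
Let $K\geq ms$ be an integer and put $M=sK$. Let $B$ be the set of sums $\sum_{i\in I}\pm3^i$, where $I\subseteq\{1,\ldots,M\}$ has size $s$. These sums are distinct, so $\abs B=2^s\binom Ms\asymp(2M)^s/s!$. The primes contain arbitrarily long arithmetic progressions \cite{GrTa08}, so there are positive integers $x,y$ such that $x+yb$ is a prime greater than $3$ for every $b\in B$. Let
\[A_0=\{3^j(x+yb):0\leq j<K,\ b\in B\}.\]
Then $\abs{A_0}=K\abs B\asymp K(2eK)^s/\sqrt s$, and $\abs{A_0^{(m)}}\leq mK\abs B^m\ll\abs{A_0}^m/K^{m-1}$.

An element of $\Sigma(A_0)$ is determined by the $m$ exponents $j$ together with a multiset of $ms$ numbers $\pm3^i$, where $1\leq i\leq M+K$. By Stirling's formula,
\[\abs{\Sigma(A_0)}\leq K^m\frac{(2M+2K+ms)^{ms}}{(ms)!}\ll\frac{s!^m}{(ms)!}\abs{A_0}^m\ll s^{m/2}m^{-ms}\abs{A_0}^m.\]
Choose the least $K\geq ms$ with $\abs{A_0}\geq N$. Since $s\leq\sqrt L$ we have $K>ms$, and comparison with $K-1$ shows that $\abs{A_0}\ll N$. Hence $K\asymp N^{1/(s+1)}$, and any $N$ elements of $A_0$ will do.
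\end{proof}

The second construction is a variant of the one in \cite{ErSz83}.

\begin{proposition}\label{prop-dense}
Fix $\epsilon>0$. There is $c=c(m,\epsilon)>0$ such that, for large $N$ and $2\leq k\leq L/(\log L)^{1+\epsilon}$, some set $A$ of $N$ positive integers, each with at most $k$ prime factors, satisfies
\[\max(\abs{\Sigma(A)},\abs{A^{(m)}})\leq(L/k)^{-ck}N^m.\]
\end{proposition}
\begin{proof}
Let $n=\lfloor c_0L/(k\log k)\rfloor$. Let $F$ be the set of products of the first $k-1$ primes with exponents in $\{0,\ldots,n-1\}$. By Chebyshev's estimates, $\max F\leq N^{1/4}$ if $c_0$ is a small absolute constant. Let $P$ consist of the next $\lceil N/\abs F\rceil$ primes. Then $N\leq\abs{FP}=\abs F\abs P\leq2N$. Take $A\subseteq FP$ of size $N$.

Every element of $A$ is $O(N^{5/4}L)$, so $\abs{\Sigma(A)}\leq N^{m-1/2}$. This suffices for the sum set, since $k\log(L/k)\leq L$. For the product set,
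\[\abs{A^{(m)}}\leq(mn)^{k-1}\abs P^m\ll(m/n)^{k-1}N^m.\]
Finally $\log k\leq\log L\leq(L/k)^{1/(1+\epsilon)}$, so $n\gg(L/k)^{\epsilon/(1+\epsilon)}$, which tends to infinity with $N$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{th-main}, \ref{th-main2}, and \ref{th-main3}]
Proposition~\ref{prop-sparse} with $s=\lfloor c_m\sqrt L/(m\log m)\rfloor$ gives a set with
\[\max(\abs{\Sigma(A)},\abs{A^{(m)}})\ll L^{m/4}\exp(-c_m\sqrt L)N^m.\]
This completes the proof of Theorem~\ref{th-main3}. The better of this set and the set from Proposition~\ref{prop-dense} gives Theorem~\ref{th-main}(2). For Theorem~\ref{th-main2}, use Proposition~\ref{prop-sparse} with $s=\lceil(m-1)/\delta\rceil-2\geq1$, so that $(m-1)/(s+1)>\delta$ and $ms\geq m(m-1)/\delta-2m$.
\end{proof}

\end{document}
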